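\documentclass[pra,aps,amsmath,amssymb]{revtex4}
\newcommand{\bro}{\boldsymbol{\rho}}
\newcommand{\cle}{{\mathcal{E}}}
\newcommand{\clt}{{\mathcal{T}}}
\newcommand{\clf}{{\mathcal{F}}}
\newcommand{\clg}{{\mathcal{G}}}
\newcommand{\clr}{{\mathcal{R}}}
\newcommand{\cld}{{\mathcal{D}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\ee}{{\mathbf{e}}}
\newcommand{\gp}{{\mathsf{p}}}
\newcommand{\gq}{{\mathsf{q}}}
\newcommand{\ham}{{\mathsf{H}}}
\newcommand{\xdif}{{\mathrm{d}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On optimal entropic uncertainty relations for energy and its
complement in states with many populated levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a system with discrete levels and recurrence time $T_c$, the
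conjugate R\'{e}nyi entropies of energy and of Pegg's time-like
complement sum to at least $\ln T_c$. This bound is attained by
stationary states. We find the optimal bound for states whose largest
energy population is at most $\kappa$, as $\kappa\to0$. For the
Shannon entropies, it equals
$\ln T_c+\ln(e/2)-(4+o(1))\,\kappa^{-1}e^{-\pi/\kappa^2}$. Thus, the
constant known for position and momentum is recovered up to an
exponentially small term, whose exponent and prefactor are both exact.
The corresponding result is obtained for every pair of finite
conjugate R\'{e}nyi orders. The bounds hold for mixed states and are
uniform in the number and arrangement of the levels. They extend to
binned time, Tsallis entropies, incommensurate spectra, and the
optical phase.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The uncertainty principle limits how well the outcomes of two
incompatible measurements can be predicted. Entropies express this
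limit directly through the measurement statistics \cite{cbtw}. Most
relations of this kind rest on the interpolation argument used by
Maassen and Uffink \cite{mu}. For position and momentum, that argument
does not give the best constant. Beckner \cite{beck} and
Bia{\l}ynicki-Birula and Mycielski \cite{bbm} showed that the optimal
Shannon bound is larger by $\ln(e/2)$. The R\'{e}nyi version was given
in \cite{bb}.

Energy and time call for a separate treatment, since a semibounded
Hamiltonian has no canonically conjugate self-adjoint operator. For
commensurate discrete levels, Pegg \cite{pegg} described the
complement of energy by a generalized measurement. Rastegin
\cite{rast} derived entropic relations for it. With continuous time,
his bound is $\ln T_c$, where $T_c$ is the recurrence time. Relations
with a quantum memory were obtained in \cite{coles}. Hall introduced a
time observable for incommensurate spectra \cite{hall08} and
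strengthened the R\'{e}nyi relation by taking mixedness into account
\cite{hall22}. For pure states of periodic systems, his bound is again
$\ln T_c$.

A good clock populates many levels, and one may ask what the optimal
bound is in that regime. The closest earlier results concern the
Hausdorff--Young inequality. Charalambides and Christ \cite{cc} proved
that on the integers it improves by an unspecified factor unless one
coefficient dominates. Andersson, Sj\"{o}lin, and Kamaly showed that
Beckner's constant emerges for functions supported on a shrinking arc
of the circle (see \cite{cmmp}). Christ \cite{christ} proved stability
of Beckner's inequality on the line at a fixed exponent. A related
passage from a discrete to a continuous constant is known for the
entropy of sums \cite{tao,wang}.

This work determines the optimal bound, including the leading effect
of discreteness, under the sole assumption that no level carries a
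large weight. Nothing is assumed about the positions of the populated
levels, the phases of the amplitudes, or the shape of the time
distribution. Section \ref{sec2} collects definitions and the known
facts that we use. Section \ref{sec3} contains the main relation, its
proof, and its consequences. Section \ref{sec4} summarizes the results
and their limitations.

\section{Preliminaries}\label{sec2}

The R\'{e}nyi entropy of a distribution $\{p_n\}$ is
$R_\alpha=(1-\alpha)^{-1}\ln\sum_n p_n^\alpha$, with an integral in
place of the sum for a density. Its limit at $\alpha=1$ is the Shannon
entropy $H_1$. The Tsallis entropy is
$H_\alpha=\ln_\alpha(e^{R_\alpha})$, where
$\ln_\alpha y=(y^{1-\alpha}-1)/(1-\alpha)$. We fix finite orders with
$1/\alpha+1/\beta=2$ and put
\begin{equation}
\mu=\max\{\alpha,\beta\},\qquad \gamma=1-\frac1\mu,\qquad
a=\frac{2}{1+\gamma},\qquad b=\frac{2}{1-\gamma}=2\mu .
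\end{equation}
Then $1/a+1/b=1$, and $\gamma=0$ is the Shannon case. Beckner's
constant and its entropic form are
\begin{equation}
A=\frac{a^{1/(2a)}}{b^{1/(2b)}}=e^{-\gamma B/2},\qquad
B=\frac{\ln\alpha}{2(\alpha-1)}+\frac{\ln\beta}{2(\beta-1)}-\ln2 .
\end{equation}
We have $0<B\leq\ln(e/2)$, with equality for $\gamma=0$.

Consider non-degenerate levels $\varepsilon_n=2\pi r_n/T_c$, where
$0=r_0<r_1<\dots<r_d$ are integers and $\hbar=1$. The energy
measurement $\cle$ gives the probabilities
$p_n=\langle\varepsilon_n|\bro|\varepsilon_n\rangle$. The complement
of energy has, on one period, the density \cite{pegg,rast}
\begin{equation}
w_{\bro}(\tau)=\frac{1}{T_c}\sum_{m,n}
\langle\varepsilon_m|\bro|\varepsilon_n\rangle\,
e^{i(\varepsilon_m-\varepsilon_n)\tau}. \label{wdef}
\end{equation}
We will study the two quantities
\begin{equation}
\Delta(\bro)=R_\alpha(\cle;\bro)+R_\beta(w_{\bro})-\ln T_c,\qquad
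\kappa_\alpha(\bro)=\frac{\max_n p_n^\alpha}{\sum_n p_n^\alpha}.
\end{equation}
The continuous-time relation of \cite{rast} reads $\Delta(\bro)\geq0$.
The number $\kappa_\alpha$ is the largest escort probability. It
equals $\max p_n$ for $\alpha=1$ and does not exceed $\max p_n$ for
$\alpha<1$.

Let $\ee(y)=e^{2\pi iy}$. For a non-zero sequence $c$ on $\zz$, we
write $\clf c=\hat c$ with $\hat c(\theta)=\sum_n c_n\ee(n\theta)$,
$\theta\in\rr/\zz$, and define
\begin{equation}
P=\frac{|c|^a}{\|c\|_a^a},\qquad Q=\frac{|\hat c|^b}{\|\hat c\|_b^b},
\qquad U(c)=\frac2\gamma\,\ln\frac{\|c\|_a}{\|\hat c\|_b}. \label{udef}
\end{equation}
For $\gamma=0$, we take the limit $U(c)=H_1(P)+H_1(Q)$. Equivalently,
\begin{equation}
U(c)=\frac{S(c)}{\|c\|_2^2}+2\ln\|c\|_2^2,\qquad
S(c)=-\sum|c|^2\ln|c|^2-\int|\hat c|^2\ln|\hat c|^2 . \label{sdef}
\end{equation}
The same notation is used on $\rr$, on the cyclic group $\zz_h$, and
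on $\zz_h\times\rr$. The group $\zz_h$ carries the counting measure,
and its dual carries the uniform probability measure. Multiplication
by a constant, translation, and modulation preserve $U$.

A purification of $\bro$ gives vectors $\psi_{r_n}$ in an auxiliary
space such that $|\psi_{r_n}|^2=p_n$ and
$|\hat\psi(\theta)|^2=T_c\,w_{\bro}(T_c\theta)$. Therefore,
\begin{equation}
\Delta(\bro)=U(\psi)\quad(\alpha\leq1),\qquad
\Delta(\bro)=\frac2\gamma\,\ln\frac{\|\hat\psi\|_a}{\|\psi\|_b}
\quad(\alpha>1). \label{dict}
\end{equation}

The Hausdorff--Young inequality gives $U\geq0$ on all the above
groups. It also shows that the analytic function
\begin{equation}
\Phi(z)=\int\overline{\sgn\hat c}\;\,Q^{(1+z)/2}\,
\clf\bigl[P^{(1+z)/2}\sgn c\bigr] \label{phi}
\end{equation}
obeys $|\Phi|\leq1$ in the strip $0\leq\re z\leq1$. We have
$\Phi(\gamma)=e^{-\gamma U/2}$, and also $\Phi'(0)=-U/2$ when
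$\gamma=0$. Four further results will be used.

(i) \emph{Beckner's inequality} \cite{beck}. On $\rr$ and on
$\zz_h\times\rr$, we have $U\geq B$. On $\rr$, equality holds for the
Gaussians $\exp(-vy^2+zy)$ with $v>0$ and complex $z$.

(ii) \emph{Hirschman's three-lines estimate} \cite{hirs}. For
$0<\gamma<1$, there is a probability measure $m_\gamma$ on $\rr$ with
the following property. If $\Omega$ is bounded and continuous in the
strip and analytic inside it, then
\begin{equation}
|\Omega(\gamma)|^2\leq\sup_t|\Omega(it)|^{2(1-\gamma)}
\Bigl(\int|\Omega(1+it)|^2\,\xdif m_\gamma(t)\Bigr)^{\gamma}.
\end{equation}
Pairing with unit vectors extends this to $\ell^2$-valued functions.

(iii) \emph{Ekeland's principle} \cite{ekel}. Let $U$ be continuous on
a closed subset $X$ of a Banach space, and let
$U(c^\circ)\leq\inf_XU+\epsilon^2$ with $c^\circ\in X$. Then some
$c\in X$ satisfies $\|c-c^\circ\|\leq\epsilon$, $U(c)\leq U(c^\circ)$,
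and $U(c')\geq U(c)-\epsilon\|c'-c\|$ for all $c'\in X$.

(iv) \emph{Near-extremizers on finite groups} \cite{four,et}. If
$\|\phi\|_{4/3}=1$ and $\|\hat\phi\|_4\to1$ on $\zz_h$, then $\phi$
approaches in $\ell^{4/3}$ the set of multiples of characters
restricted to cosets of subgroups. This holds uniformly in $h$.

The conclusion of (iv) also holds in $\ell^a$ when $\|\phi\|_a=1$ and
$U(\phi)\to0$. Indeed, Harnack's inequality for $1-\re\Phi$ in the
disc $|z-1/2|<1/2$ gives $1-\re\Phi(1/2)=O(U)$, including for
$\gamma=0$. So (iv) applies to $P^{3/4}\sgn\phi$. The power map between
the unit spheres of $\ell^{4/3}$ and $\ell^a$ is uniformly continuous,
which gives the claim.

\section{Main results}\label{sec3}

The effect of discreteness is described by the function
\begin{equation}
\eta(\kappa)=\frac{4}{\kappa}\,e^{-\pi/\kappa^2}\quad(\alpha=\beta=1),
\qquad
\eta(\kappa)=\frac{2}{\mu-1}\,e^{-\pi/\kappa^2}\quad(\alpha\neq1).
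\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix $\alpha,\beta>1/2$ with
$1/\alpha+1/\beta=2$. Let $\Delta_{\min}(\kappa)$ be the infimum of
$\Delta(\bro)$ over all $d$, all commensurate spectra, and all states
with $\kappa_\alpha(\bro)\leq\kappa$. As $\kappa\to0$,}
\begin{equation}
\Delta_{\min}(\kappa)=B-\bigl(1+o(1)\bigr)\,\eta(\kappa). \label{main}
\end{equation}
\emph{In particular, every state with $\max p_n\leq\kappa$ obeys}
\begin{equation}
H_1(\cle;\bro)+H_1(w_{\bro})\geq\ln\frac{e\,T_c}{2}
-\frac{4+o(1)}{\kappa}\,e^{-\pi/\kappa^2},
\end{equation}
\emph{where the term $o(1)$ depends only on $\kappa$.}

\medskip
The proof has five steps. We first evaluate $U$ on discrete Gaussians
and show that nearby sequences do essentially no better. We then show
that a nearly optimal sequence has an approximate period, and use it
to reach the Gaussians by a continuous flow. The last step treats
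mixed states and the constraint. All implied constants depend only on
$\alpha$.

\medskip\noindent\textbf{Step 1: discrete Gaussians.}
Put $\Lambda=\pi/\kappa^2$ and $\varrho=e^{-\Lambda}$, and introduce
the probability densities
\begin{equation}
\gp(y)=\kappa\,e^{-\pi\kappa^2y^2},\qquad
\gq(\theta)=\frac{\sqrt{ab}}{\kappa}\,e^{-ab\Lambda\theta^2}.
\end{equation}
For an integer $h\geq1$ and $|x|\leq1/2$, let $G_{hn}=\gp(n-x)^{1/a}$,
with $G=0$ outside $h\zz$. We denote by $\clg$ the set of all
multiples, translates, and modulations of such sequences. We claim
that, uniformly in $x$,
\begin{equation}
U(G)=B-\bigl(\cos2\pi x+o(1)\bigr)\,\eta(\kappa). \label{ug}
\end{equation}
It suffices to take $h=1$. For general $h$, the functions of $\theta$
below are evaluated at $h\theta$, reduced modulo one to $[-1/2,1/2]$.

Let $f_m(\theta)=\ee\bigl(x(\theta-m)\bigr)\,\gq(\theta-m)^{1/b}$ and
$F=\sum_{m\in\zz}f_m$. Poisson summation gives
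\begin{equation}
Z:=\|G\|_a^a=1+2\varrho\cos2\pi x+O(\varrho^4),\qquad
\hat G=AF,\qquad \clf[G^{a-1}]=A^{-1}\sum_m f_m|f_m|^{b-2}. \label{pois}
\end{equation}
Since $F(-\theta)=\overline{F(\theta)}$, we consider
$0\leq\theta\leq1/2$. With
$\sigma=e^{-a\Lambda(1-2\theta)}\geq\varrho^a$, we have
\begin{equation}
F=f_0\bigl[1+\ee(-x)\,\sigma+O(\varrho^a)\bigr],\qquad
\gq(\theta)\,\sigma=\varrho\,\gq(\theta-1/b). \label{two}
\end{equation}
The function $\sigma$ tends to zero uniformly on
$[0,1/2-\kappa^{3/2}]$, and $\gq=O(1/\kappa)$. Hence
\begin{equation}
\int_0^{1/2}\gq\,\sigma^k\,\xdif\theta=o(\varrho)
\qquad\text{for each fixed }k>1. \label{jk}
\end{equation}
In addition, $\int_{1/2}^\infty\gq\,\xdif\theta=o(\varrho)$.

For $\gamma>0$, the point $1/b$ lies inside $(0,1/2)$. Formulas
(\ref{two}) and (\ref{jk}) then give
$\|F\|_b^b=1+2b\varrho\cos2\pi x+o(\varrho)$. It follows that
$U(G)=B-4(\gamma b)^{-1}\varrho\cos2\pi x+o(\varrho)$. This is
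(\ref{ug}), because $\gamma b=2(\mu-1)$.

For $\gamma=0$, we write
\begin{equation}
S(G)=-Z\ln2+\sum_n\pi\kappa^2(n-x)^2G_n^2
+8\Lambda\!\int_0^{1/2}\!\theta^2|F|^2\,\xdif\theta
-2\!\int_0^{1/2}\!|F|^2\ln\frac{|F|^2}{\gq}\,\xdif\theta .
\end{equation}
By Poisson summation, the sum is
$1/2-2\Lambda\varrho\cos2\pi x+O(\varrho)$. The last term is
$O(\varrho)$ by (\ref{two}). In the remaining integral,
\[
|F|^2=\gq(\theta)+\gq(1-\theta)
+2\varrho\,\gq(\theta-1/2)\cos2\pi x+O(\varrho^2\gq).
\]
The first two terms contribute $1/2+O(\varrho)$ to $S(G)$, since
$\Lambda\int_{1/2}^\infty(2\theta-1)\,\gq\,\xdif\theta=O(\kappa\varrho)$.
The third contributes $(2\Lambda-4/\kappa)\varrho\cos2\pi x+O(\varrho)$,
since $4\Lambda\int_0^\infty\theta\,\gq\,\xdif\theta=1/\kappa$. The
terms of order $\Lambda\varrho$ cancel, and (\ref{ug}) follows from
(\ref{sdef}).

These formulas prove the upper bound in (\ref{main}). Take $x=0$ and
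equidistant levels. For $\alpha\leq1$, use amplitudes proportional to
$G$. For $\alpha>1$, use amplitudes proportional to $G^{a-1}$. In the
latter case $\|G^{a-1}\|_b^b=Z$, while (\ref{pois}) and (\ref{jk}) with
$k=b-1$ give $\|\clf[G^{a-1}]\|_a=A^{-1}(1+o(\varrho))$. In both cases
(\ref{dict}) yields $\Delta=B-(1+o(1))\eta(\kappa)$, and
$\kappa_\alpha=\kappa/Z<\kappa$. Truncation to sufficiently many levels
changes these two quantities arbitrarily little.

We also need to know how far $G$ is from a critical point of $U$.
Define
\begin{equation}
\clr=\sum_mf_m|f_m|^{b-2}-F|F|^{b-2}\quad(\gamma>0),\qquad
\clr=\sum_mf_m\ln|f_m|^2-F\ln|F|^2\quad(\gamma=0).
\end{equation}
Factoring out $f_0$ gives $|\clr|^a=O(\gq\sigma^a)$ in the first case
and $|\clr|^2=O(\gq\sigma^{3/2})$ in the second. Thus
$\|\clr\|_a^2=o(\varrho)$ by (\ref{jk}). For $\gamma=0$, Poisson
summation also gives $\clf[-G\ln G^2]=BF+\sum_mf_m\ln|f_m|^2$. Suppose
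that $\langle G^{a-1},\xi\rangle=0$. By this identity or by
(\ref{pois}), the part $\ell(\xi)$ of $U(G+\xi)$ that is linear in
$\xi$ is a bounded multiple of $\re\langle\clr,\hat\xi\rangle$.
Therefore,
\begin{equation}
|\ell(\xi)|\leq o(\sqrt\varrho\,)\,\|\xi\|_a . \label{lin}
\end{equation}

\medskip\noindent\textbf{Step 2: a local estimate.}
Let $T_G$ be the space of sequences $G\,(z_0+z_1y+z_2y^2)$, where
$y=\kappa(n-x)$ at the site $hn$, the numbers $z_0,z_1$ are complex,
and $z_2$ is real. We claim that there are $\delta_0,k_0>0$ with the
following property. If $\kappa\leq\delta_0$ and $\xi$ is a rapidly
decreasing sequence with
\begin{equation}
\delta:=\|\xi\|_a\leq\delta_0,\qquad \dist_a(\xi,T_G)\geq\delta/4,
\label{trans}
\end{equation}
then
\begin{equation}
U(G+\xi)\geq U(G)+k_0\delta^2-o(\varrho), \label{local}
\end{equation}
where the last term depends only on $\kappa$.

For small $\delta_0$, the second condition in (\ref{trans}) holds, even
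with $\delta/3$, whenever $\delta\leq2\dist_a(G+\xi,\clg)$. Otherwise
$\|\xi-GL\|_a<\delta/3$ for a polynomial $L$ of the above form with
coefficients $O(\delta)$. Then $Ge^L\in\clg$ would lie within
$\delta/3+O(\delta^2)$ of $G+\xi$.

We prove (\ref{local}) by a second-variation argument of the type used
in \cite{be,christ}. Dividing $G+\xi$ by a complex number
$1+O(\delta)$, we arrange that $\langle G^{a-1},\xi\rangle=0$. The new
$\|\xi\|_a$ and $\dist_a(\xi,T_G)$ remain comparable with the old
$\delta$. In view of (\ref{lin}), it suffices to consider a sequence of
cases in which
\begin{equation}
\kappa\to0,\qquad\delta\to0,\qquad
U(G+\xi)-U(G)-\ell(\xi)\leq o(\delta^2), \label{contra}
\end{equation}
and to show that $\dist_a(\xi,T_G)=o(\delta)$ along a subsequence.

To pass to the limit, we identify a sequence $\zeta$ on $h\zz$ with
the step function equal to $\kappa^{-1/2}\zeta_{hn}$ on the interval of
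length $\kappa$ centred at $\kappa(n-x)$. Let $\gp_1,\gq_1$ be our
densities at $\kappa=1$, and let $L_k,M_k$ be their orthonormal Hermite
polynomials. On the line,
\begin{equation}
\clf\bigl[\gp_1^{1/a}L_k\bigr]
=A\,(i\sqrt\varsigma\,)^k\,\gq_1^{1/b}M_k,\qquad \varsigma=a-1.
\label{herm}
\end{equation}

\emph{The case $\gamma>0$.} Put $[z]_a=(a-1)(\re z)^2+(\im z)^2$, and
define $[z]_b$ in the same way. Since $b>2$, the $L^b$ norm has a
uniform second-order expansion away from zero. So (\ref{contra}) gives
\begin{equation}
\frac2a\sum\bigl(|G+\xi|^a-G^a-aG^{a-1}\re\xi\bigr)\leq
\int|F|^b\,\bigl[\hat\xi/\hat G\bigr]_b+o(\delta^2)=O(\delta^2).
\label{second}
\end{equation}
Every summand on the left is non-negative. As in \cite{christ}, we
split the sites into two kinds. Where $|\xi|>\sqrt\delta\,G$, the
summand is at least a constant times $\delta^{1-a/2}|\xi|^a$. The part
of $\xi$ on these sites therefore has $\ell^a$ norm $o(\delta)$, and it
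changes the integral by $o(\delta^2)$. We put $z=0$ there, and write
$\xi=\delta Gz$ on the other sites. The left-hand side of
(\ref{second}) is at least $(1-o(1))\,\delta^2\sum G^a[z]_a$.

Hence $G^{a/2}z$ is bounded in $\ell^2$. Along a subsequence, it
converges weakly in $L^2(\rr)$ to
$\gp_1^{1/2}\sum_{k\geq1}(u_k+iv_k)L_k$ with real $u_k,v_k$. The term
$k=0$ is absent by orthogonality. In the variable $h\theta/\kappa$, the
functions $\kappa^{1/b}\clf[Gz]$ are uniformly bounded and converge
pointwise, because $G^{1-a/2}$ has Gaussian decay. The weight
$|F|^{b-2}$ has Gaussian decay too. Dominated convergence and
(\ref{herm}) now turn (\ref{second}) into
\begin{equation}
\limsup\sum G^a[z]_a\leq
\sum_{k\ \mathrm{odd}}\varsigma^{k-1}(\varsigma u_k^2+v_k^2)
+\sum_{k\ \mathrm{even}}\varsigma^{k-1}(u_k^2+\varsigma v_k^2).
\end{equation}
By weak convergence, the lower limit of the same sum is at least
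$\sum_k(\varsigma u_k^2+v_k^2)$. As $\varsigma<1$, only $u_1,v_1,u_2$
can be non-zero, and the convergence is strong. Since $a<2$, this gives
$\dist_a(\xi,T_G)=o(\delta)$.

\emph{The case $\gamma=0$.} For complex $g$ and $y$, we have
\begin{equation}
|g+y|^2\ln|g+y|^2-|g|^2\ln|g|^2-2(1+\ln|g|^2)\re(\bar gy)
=|y|^2\bigl[\ln(|g|^2+|y|^2)+\vartheta(y/g)\bigr].
\end{equation}
Here $\vartheta$ is bounded, $\vartheta(\infty)=0$, and
$\vartheta(z)=1+2(\re z/|z|)^2+o(1)$ as $z\to0$. Put
\[
\zeta=\xi/\delta,\qquad \Pi=G^2+|\xi|^2,\qquad \Pi'=\gq+|\hat\xi|^2,
\qquad \ham=-\ln\Pi-\clf^{*}(\ln\Pi')\,\clf .
\]
Formulas (\ref{sdef}) and (\ref{contra}) lead to
\begin{equation}
\langle\zeta,\ham\zeta\rangle\leq B-2+\sum|\zeta|^2\vartheta(\xi/G)
+\int|\hat\zeta|^2\Bigl[\vartheta(\hat\xi/F)
+\ln^+\frac{|F|^2}{\gq}\Bigr]+o(1). \label{ener}
\end{equation}
The right-hand side is bounded. For any weights $W,W'$ and any rapidly
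decreasing unit vector $\chi$, Gibbs' inequality and $U(\chi)\geq0$
give
\begin{equation}
-\sum|\chi|^2\ln W-\int|\hat\chi|^2\ln W'\geq
-\ln\bigl(\|W\|_1\|W'\|_1\bigr). \label{gibbs}
\end{equation}

Fix $K$. Let $W$ be $\Pi$ multiplied by $e^K$ outside the window
$\{hn:\kappa|n|\leq N\}$. Let $W'$ be $\Pi'$ multiplied by $e^K$ outside
the window where $h\theta$ is within $N\kappa$ of an integer. For large
$N=N(K)$, both weights eventually have mass at most $2$. By
(\ref{ener}) and (\ref{gibbs}), the masses of $|\zeta|^2$ and
$|\hat\zeta|^2$ outside the windows are $O(1/K)$. So the part of
$\zeta$ outside $h\zz$ vanishes in the limit, and the step functions
and their Fourier transforms are tight. By the Kolmogorov--Riesz
criterion, a subsequence converges strongly to a unit vector
$\zeta_\infty=\gp_1^{1/2}\sum_{k\geq1}(u_k+iv_k)L_k$. On each window,
$\xi/G$ and $\hat\xi/F$ tend to zero in measure, and $|F|^2/\gq\to1$.
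The right-hand side of (\ref{ener}) thus tends to
\begin{equation}
B+2\|\re\zeta_\infty\|_2^2+2\|\re\hat\zeta_\infty\|_2^2
=B+2\sum_{k\ \mathrm{odd}}(u_k^2+v_k^2)+4\sum_{k\ \mathrm{even}}u_k^2 .
\label{rhs}
\end{equation}

To bound the left-hand side, let $\phi_k=G\,L_k(\kappa(n-x))$. Then
$\|\ham\phi_k-(B+2k)\phi_k\|_2\to0$. With $G^2,\gq$ in place of
$\Pi,\Pi'$, this follows from Poisson summation and the harmonic
oscillator equation. Restoring $\Pi$ adds a vector of squared norm
$\sum G^2L_k^2\ln^2(1+|\xi|^2/G^2)$. This is $O(\delta)$ by the
Cauchy--Schwarz inequality and $\ln^4(1+y)=O(y)$. The same estimate
applies to $\Pi'$.

Let $\phi=\sum_{k\leq K}(u_k+iv_k)\phi_k$. By (\ref{gibbs}),
$\langle\zeta-\phi,\ham(\zeta-\phi)\rangle\geq-o(1)$. Expanding this
form, passing to the limit, and then letting $K\to\infty$, we get
\begin{equation}
\liminf\,\langle\zeta,\ham\zeta\rangle\geq B+2\sum_kk\,(u_k^2+v_k^2).
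\end{equation}
Comparison with (\ref{rhs}) again leaves only $u_1,v_1,u_2$. Hence
$\dist_2(\xi,T_G)=o(\delta)$, and (\ref{local}) is proved.

\medskip\noindent\textbf{Step 3: an approximate period.}
In this step the parameter $\gamma$ is positive and may vary along a
sequence, tending to its prescribed value. We call a sequence of
vectors $c$ diffuse if $\|c\|_\infty/\|c\|_a\to0$. Let $U_*$ be the
least possible value of $\liminf U(c)$ over diffuse sequences. It is
attained by a diagonal argument, and $U_*\leq B$ by Step 1. We claim
that every diffuse sequence with $U(c)\to U_*$ satisfies
\begin{equation}
\sup_{h\geq1}\Bigl|\int Q(\theta)\,\ee(h\theta)\,\xdif\theta\Bigr|\to1 .
\label{period}
\end{equation}
This covers finitely supported vectors at $\gamma=0$ as well. For each
of them, a sufficiently small positive $\gamma$ changes $U$, $P$, and
$Q$ as little as we wish.

We first derive an approximate stationarity equation. Normalize
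$\|c\|_a=1$ and put $\nu=\|c\|_\infty$. Let $X$ be the set of $c'$ with
$\|c'\|_\infty\leq\nu$ and $\|c'-c\|_a\leq1/2$. Any choice of points of
these sets is diffuse, so $\inf_XU\geq U_*-o(1)$. We replace $c$ by the
point supplied by (iii), and rescale $c$ and $\nu$ to restore
$\|c\|_a=1$. This changes $Q$ by $o(1)$ in $L^1$. Put
\[
\lambda=\|\hat c\|_b=e^{-\gamma U/2},\qquad
v[u]=\clf^*\bigl[u\,Q^{1/a}\sgn\hat c\bigr],\qquad c^*=c\,|c|^{a-2}.
\]
Writing $\|\cdot\|_Q$ for the norm of $L^2(Q\,\xdif\theta)$, we have
$\|v[u]\|_b\leq\|u\|_Q$. Differentiation of the inequality in (iii)
gives
\begin{equation}
\re\langle\lambda^{-1}v[1]-c^*,\,c'-c\rangle\leq o(\gamma)\,\|c'-c\|_a
\qquad\text{whenever }\|c'\|_\infty\leq\nu . \label{ekel}
\end{equation}

Let $\Psi(z)$ be the projection of $\lambda^{1-b}z|z|^{b-2}$ onto the
disc of radius $\nu$. The sequence $c'=\Psi(v[1])$ maximizes
$\re\langle\lambda^{-1}v[1],c'\rangle-\|c'\|_a^a/a$ under
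$\|c'\|_\infty\leq\nu$. Hence
$\re\langle\lambda^{-1}v[1]-c'^*,c-c'\rangle\leq0$. We add this to
(\ref{ekel}) and use the standard estimate
\[
\re\langle c'^*-c^*,c'-c\rangle\geq
(a-1)\,(\|c\|_a+\|c'\|_a)^{a-2}\,\|c'-c\|_a^2 .
\]
The result is
\begin{equation}
\|c-\Psi(v[1])\|_a=o(\gamma). \label{el}
\end{equation}

Next, the three-lines theorem applied to (\ref{phi}) gives
$\sup_t|\Phi(1+it)|^2\geq e^{-U}\geq2/e-o(1)$. So there are unimodular
numbers $\omega_n$ such that the functions
$u_n(\theta)=\omega_n\ee(n\theta)$ obey
$\|\sum_nP_nu_n\|_Q^2\geq2/e-o(1)$. Their variance with respect to $P$
is at most $1-2/e+o(1)<0.266$. By Markov's inequality, a set of indices
of $P$-measure at least $1/5$ has all its $u_n$ in one ball of squared
radius $1/3$. The number of these indices tends to infinity, since
$\max P\to0$.

Suppose that the supremum in (\ref{period}) stays below $1-\epsilon$
along a subsequence. Then $\|u_m-u_n\|_Q^2\geq2\epsilon$ for $m\neq n$.
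Fix a large $k$. By Ramsey's theorem, the ball eventually contains $k$
of these functions whose squared mutual distances agree to within
$1/k$. Let $\mathbb E$ denote the average over them, and put
$\bar u=\mathbb Eu$, $\xi=u-\bar u$, and $V=\mathbb E\|\xi\|_Q^2$. The
real Gram matrix of the vectors $\xi$ is a multiple of the identity up
to entries $O(1/k)$. Consequently,
\begin{equation}
\frac\epsilon2\leq V\leq\frac13,\qquad
\|\xi\|_Q^2=V+O(1/k),\qquad
\sup_{\|\chi\|_Q\leq1}\mathbb E\,|\langle\chi,\xi\rangle_Q|^2=O(1/k).
\label{simplex}
\end{equation}

Each $v[u]$ is a translate of $v[1]$ times a phase. The same operation
applied to $c$ gives $\clf^*[u\hat c]$. Using (\ref{el}) and
$\mathbb E\xi=0$, we obtain
\begin{equation}
\lambda V=\mathbb E\re\bigl\langle v[\xi],\clf^*[u\hat c]\bigr\rangle
=\mathbb E\re\bigl\langle v[\xi],\Psi(v[u])-\Psi(v[\bar u])\bigr\rangle
+o(\gamma). \label{cov}
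\end{equation}
At a given site, put $x=|v[\xi]|$ and $y=|v[\bar u]|$. Projection onto
a disc does not increase distances, so
\begin{equation}
\lambda^{b-1}\bigl|\Psi(v[u])-\Psi(v[\bar u])\bigr|
\leq(x+y)^{b-1}-y^{b-1}
\leq x\,\bigl[(x+y)(1+x/y)^{y/x}\bigr]^{b-2}.
\end{equation}
The last step uses $1-e^{-z}\leq z$ and $1+z\leq e^z$. The bracket is at
most $e(x+y)$, and its ratio to $x$ tends to one as $y/x\to0$. It is
therefore at most $\max\{6x/5,\,k_1y\}$ for an absolute constant $k_1$.
Put $\Pi=(6/5)^b|v[\xi]|^b+k_1^b|v[\bar u]|^b$. Since $b-2=\gamma b$,
formula (\ref{cov}) gives
\begin{equation}
\lambda^bV\,\bigl(1-o(\gamma)\bigr)\leq
\mathbb E\sum\Pi^\gamma\,|v[\xi]|^2 . \label{key}
\end{equation}

We apply (ii) to
$\Omega(z)=\Pi^{z/2}\clf^*[\xi\,Q^{(1+z)/2}\sgn\hat c]$. Its squared
$\ell^2$ norm at $z=\gamma$ is the sum in (\ref{key}). On the boundary,
\[
\|\Omega(it)\|_2\leq\|\xi\|_Q,\qquad
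\|\Omega(1+it)\|_2^2=\sum_n\Pi_n\,|\langle\chi_{n,t},\xi\rangle_Q|^2 ,
\]
where the unimodular functions $\chi_{n,t}$ do not depend on $\xi$.
Recall that $\|v[\xi]\|_b\leq\|\xi\|_Q$ and $\|v[\bar u]\|_b\leq1$. By
(\ref{simplex}),
\[
\mathbb E\|\Omega(1+it)\|_2^2\leq
Y:=(6/5)^b\bigl(1/3+O(1/k)\bigr)^{b/2}\,V+O(1/k).
\]
By (ii) and H\"{o}lder's inequality, the right-hand side of (\ref{key})
is at most $V^{1-\gamma}Y^\gamma$. We divide by $V$ and raise to the
power $1/\gamma$. As $\lambda^{b/\gamma}=e^{-bU/2}$, this yields
\begin{equation}
(2/e)^{b/2}-o(1)\leq\bigl(12/25+O(1/k)\bigr)^{b/2}
+O\bigl(1/(k\epsilon)\bigr).
\end{equation}
This is false for large $k$, because $12/25<2/e$. So (\ref{period})
holds.

After a modulation of $c$, relation (\ref{period}) provides integers
$h$ such that $h\theta\to0$ modulo one in $Q$-probability. Define $C$
on $\zz_h\times\rr$ by $C(n\bmod h,x)=c_n$ for $|x-n/h|<1/2$. With
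$\sinc y=\sin(\pi y)/(\pi y)$, we have
\[
\|C\|_a=\|c\|_a,\qquad
\hat C(l,y)=\hat c\Bigl(\frac{l+y}{h}\Bigr)\sinc y,\qquad
\|\hat C\|_b^b=\int|\hat c(\theta)|^b\sum_m|\sinc(h\theta+m)|^b\,\xdif\theta .
\]
The numbers $\sinc^2(y+m)$, $m\in\zz$, form a probability distribution.
Its Shannon entropy $J(y)$ is continuous and periodic, and it vanishes
at the integers. By (i) and Jensen's inequality,
\begin{equation}
B\leq U(C)\leq U(c)+\int Q(\theta)\,J(h\theta)\,\xdif\theta=U(c)+o(1).
\label{transfer}
\end{equation}
Therefore $U_*=B$. For finitely supported $c$, formula (\ref{transfer})
extends to $\gamma=0$ by continuity.

\medskip\noindent\textbf{Step 4: nearly optimal sequences are nearly
Gaussian.}
Now $\gamma\geq0$ is fixed again. We claim that every diffuse sequence
of finitely supported vectors with $\|c\|_a=1$ and $U(c)\leq B+o(1)$
satisfies
\begin{equation}
\dist_a(c,\clg)\to0. \label{global}
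\end{equation}
We pass from the local to the global statement along a flow, as in
\cite{deffl}. Our flow is a one-dimensional form of Eldan's stochastic
localization \cite{eldan}.

Let $\clg_h$ consist of the products of a function on $\zz_h$ of the
form described in (iv) with a Gaussian from (i). Put
$\cld(C)=\dist_a(C,\clg_h)/\|C\|_a$. There is $\delta_1>0$, independent
of $h$, such that every Schwartz function $C$ on $\zz_h\times\rr$ obeys
\begin{equation}
\cld(C)\leq\delta_1\quad\Longrightarrow\quad
U(C)\geq B+\tfrac12k_0\,\cld(C)^2. \label{gap}
\end{equation}
If $\cld(C)=0$, this is (i). Otherwise, choose $G\in\clg_h$ within a
factor $2$ of the best approximation. The argument following
(\ref{local}) shows that $C-G$ has distance at least $\|C-G\|_a/3$ from
the functions $G\,(z_0+z_1x+z_2x^2)$ with real $z_2$. Sample $C$ and $G$
at the points $(n\bmod h,\,n/N)$. The samples of $G$ belong to $\clg$,
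with $\kappa\to0$ as $N\to\infty$. By Riemann sums and Poisson
summation, the relative distances and the values of $U$ converge to
their continuous counterparts. Thus (\ref{gap}) follows from
(\ref{local}).

Let $g$ be a centred real Gaussian with inverse transform $\check g$.
Define $C^{(z)}$ by $\hat C^{(z)}(l,y)=\hat C(l,y)\,g(y-z)$, $z\in\rr$.
As a function of $z$, the value $C^{(z)}(j,x)$ is, up to a phase, the
Fourier transform of $x'\mapsto C(j,x')\,\check g(x-x')$. As in Lieb's
argument \cite{lieb}, Minkowski's inequality and (i) give
\begin{equation}
\int\|C^{(z)}\|_a^b\,\xdif z\leq A^b\|C\|_a^b\|\check g\|_a^b
=\|C\|_a^b\|g\|_b^b,\qquad
\int\|\hat C^{(z)}\|_b^b\,\xdif z=\|\hat C\|_b^b\|g\|_b^b .
\end{equation}
Choose $z$ at random with density proportional to
$\|\hat C^{(z)}\|_b^b$. Jensen's inequality then shows that
\begin{equation}
\mathbb E\,U(C^{(z)})\leq U(C). \label{super}
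\end{equation}
For $\gamma=0$, this follows by letting $\gamma\to0$ and using Fatou's
lemma.

Take the step function $C$ from Step 3. We have $U(C)\leq B+\epsilon^2$
with $\epsilon\to0$. Let the random variable $Y$ have density
proportional to $\sum_l|\hat C(l,y)|^b$, and let $W_t$ be an independent
Brownian motion. Put $C_0=C$ and, for $t>0$,
\begin{equation}
Y_t=Y+\frac{W_t}{t},\qquad
\hat C_t(l,y)=\hat C(l,y)\,\exp\Bigl(-\frac{t\,(y-Y_t)^2}{2b}\Bigr).
\end{equation}
By Bayes' rule, the density of $Y$ given all $Y_{t'}$ with $t'\leq t$ is
proportional to $\sum_l|\hat C_t(l,y)|^b$. Up to a constant factor, each
time increment is therefore an operation of the kind in (\ref{super}).
So $U(C_t)-B$ is a non-negative supermartingale. By the maximal
inequality, with probability at least $1-\epsilon$ we have
$U(C_t)\leq B+\epsilon$ at all rational times.

Almost every path has three more properties. First, for $t>0$ the
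function $C_t$ is Schwartz and depends continuously on $t$ in $L^a$.
Second, $Y_t=0$ at arbitrarily small times, and $C_t\to C$ in $L^a$
along these times. Third, as $t\to\infty$,
\[
\hat C_t\bigl(l,\,Y_t+y/\sqrt t\,\bigr)\to\hat C(l,Y)\,e^{-y^2/(2b)}
\]
in the Schwartz topology, with a non-zero limit.

Fix a path with all these properties, and define $\phi$ on $\zz_h$ by
$\hat\phi=\hat C(\cdot,Y)$. Dilation and modulation of the real variable
preserve $U$ and $\cld$. Hence $U(C_t)\to U(\phi)+B$, and so
$U(\phi)\leq\epsilon$. By (iv) and the remark after it,
$\lim_{t\to\infty}\cld(C_t)<\delta_1$ once $\epsilon$ is small. By
(\ref{gap}) and continuity, $\cld(C_t)$ never enters the interval
$(\sqrt{2\epsilon/k_0},\,\delta_1)$. It therefore stays below this
interval for all $t>0$, and $\cld(C)\leq\sqrt{2\epsilon/k_0}\to0$.

Finally, the mass of $|\hat C|^b$ concentrates at $y=0$. Thus the
approximating element $G\in\clg_h$ has width tending to infinity and
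frequency tending to zero. It differs by $o(1)$ in $L^a$ from the step
function built from its samples $G(n\bmod h,\,n/h)$. These samples form
an element of $\clg$, which proves (\ref{global}).

\medskip\noindent\textbf{Step 5: mixed states and the constraint.}
Take any sequence of systems and states with
$\kappa_\alpha(\bro)\leq\kappa\to0$. We may assume $\Delta(\bro)\leq B$.
Let $P$ be the distribution proportional to $p_n^\alpha$, placed at the
sites $r_n$. We first find a finitely supported scalar sequence $c'$
with $\|c'\|_a=1$ such that
\begin{equation}
\Delta(\bro)\geq U(c')+D(P'\|P),\qquad P'=|c'|^a, \label{pure}
\end{equation}
where $D$ is the relative entropy.

For $\gamma=0$, decompose $\bro$ into pure states. The energy entropy of
$\bro$ is the average of $H_1(P')+D(P'\|P)$, and the time entropy is
concave. So some component satisfies (\ref{pure}).

For $\gamma>0$, let $c$ be proportional to $\psi$ if $\alpha<1$, and to
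$\psi|\psi|^{b-2}$ if $\alpha>1$, with $|c|^a=P$. Then
$\Delta(\bro)\geq U(c)$ by (\ref{dict}). In the second case we use
$\|c\|_a\|\psi\|_b=\langle c,\psi\rangle\leq\|\hat c\|_b\|\hat\psi\|_a$.
Now put $c'_n=\langle\omega,c_n\rangle$ with a Gaussian random vector
$\omega$, scaled so that $\mathbb E|\langle\omega,y\rangle|^b=|y|^b$ for
all vectors $y$. We have $\mathbb E\|\hat c'\|_b^b=\|\hat c\|_b^b$ and
$\mathbb E\sum|c'|^bP^{2-b}=1$. Hence some realization, after
normalization, satisfies
\[
\|\hat c'\|_b^b\geq\|\hat c\|_b^b\sum P'^{\,b-1}P^{2-b}
\geq\|\hat c\|_b^b\,e^{(b-2)D(P'\|P)} .
\]
This gives $U(c)\geq U(c')+2D(P'\|P)$, and (\ref{pure}) follows.

By (\ref{pure}), both $U(c')$ and $D(P'\|P)$ are at most $B$. Since
$D(P'\|P)\geq(\max P')\ln(1/\kappa)-\ln2$, the sequence $c'$ is diffuse.
Thus (\ref{global}) applies. Choose an element of $\clg$ within a factor
$2$ of the best approximation to $c'$. Let $\kappa'$ and $x$ be its
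parameters, and let $\delta$ be its distance from $c'$. It is diffuse
too, so $\kappa'\to0$. Formulas (\ref{ug}), (\ref{local}), (\ref{pure}),
and Pinsker's inequality give
\begin{equation}
\Delta(\bro)\geq B-\bigl(\cos2\pi x+o(1)\bigr)\,\eta(\kappa')
+\tfrac12k_0\delta^2+\tfrac12\|P'-P\|_1^2 . \label{last}
\end{equation}
As $\Delta(\bro)\leq B$, both $\delta$ and $\|P'-P\|_1$ are
$O(\sqrt{\eta(\kappa')})$. Comparing $P$ with the Gaussian at its highest
site, we get
\[
\kappa\geq\max P\geq\kappa'':=\kappa'e^{-\pi\kappa'^2x^2}-o(\kappa'^3).
\]
Here $\pi/\kappa''^2=\pi/\kappa'^2+2\pi^2x^2+o(1)$. Since $\eta$
increases on $(0,1]$, it follows that
$\eta(\kappa')\leq\bigl(e^{2\pi^2x^2}+o(1)\bigr)\,\eta(\kappa)$. We also
have $\cos2\pi x\leq e^{-2\pi^2x^2}$ for $|x|\leq1/2$. Substitution into
(\ref{last}) gives $\Delta(\bro)\geq B-(1+o(1))\,\eta(\kappa)$. This
completes the proof of the theorem.

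\medskip
Let us turn to the consequences, assuming
$\kappa_\alpha(\bro)\leq\kappa$ throughout. Divide one period into bins
of length at most $\delta\tau$, and let $q^{(\delta)}$ be the resulting
distribution. Jensen's inequality gives
$R_\beta(q^{(\delta)})\geq R_\beta(w_{\bro})-\ln\delta\tau$. Hence
\begin{align}
R_\alpha(\cle;\bro)+R_\beta(q^{(\delta)})
&\geq\ln\frac{T_c}{\delta\tau}+\Delta_{\min}(\kappa), \label{rbin}\\
H_\alpha(\cle;\bro)+H_\beta(q^{(\delta)})
&\geq\ln_\mu\Bigl(\frac{T_c}{\delta\tau}\,e^{\Delta_{\min}(\kappa)}\Bigr).
\label{tbin}
\end{align}
To get (\ref{tbin}) from (\ref{rbin}), note that $\ln_\alpha y$ decreases
with $\alpha$, and that $\ln_\mu(yz)\leq\ln_\mu y+\ln_\mu z$ for
$y,z\geq1$. The binned relations of \cite{rast} have zero in place of
$\Delta_{\min}(\kappa)$.

Pegg's measurement $\clt$ with $s+1>r_d$ outcomes has the probabilities
$w_{\bro}(\tau_m)\,T_c/(s+1)$, where $\tau_m=\tau_0+mT_c/(s+1)$.
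Averaging over the free reference time $\tau_0$, we obtain
\begin{equation}
H_1(\cle;\bro)+\frac{1}{T_c}\int_0^{T_c}H_1(\clt;\bro)\,\xdif\tau_0
\geq\ln(s+1)+\Delta_{\min}(\kappa).
\end{equation}
The average cannot be omitted. For equidistant levels and $s=d$, a state
with a definite outcome of $\clt$ has uniform populations and attains
the bound $\ln(s+1)$ of \cite{rast}.

Commensurability is not essential. For an arbitrary finite
non-degenerate spectrum, let $\widetilde w(\tau)$ be the double sum in
(\ref{wdef}). Hall's almost-periodic entropy $R_\beta^{\mathrm{ap}}$
\cite{hall08,hall22} is the R\'{e}nyi entropy of $\widetilde w$ with the
integral replaced by the long-time average. Then
\begin{equation}
R_\alpha(\cle;\bro)+R_\beta^{\mathrm{ap}}\geq\Delta_{\min}(\kappa).
\label{ap}
\end{equation}
Indeed, write the levels as integer combinations of $k$ rationally
independent frequencies. By the Kronecker--Weyl theorem, long-time
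averages become integrals over the $k$-torus. Now replace the
frequencies by $1,N,\dots,N^{k-1}$. For large $N$, the new levels are
distinct integers. Their time averages converge to the same integrals as
$N\to\infty$, as one checks on characters. This proves (\ref{ap}).

The asymptotic lower bound also holds for the number and phase of an
optical mode, with $T_c=2\pi$, whenever the number entropy is finite.
Under truncation of the state, the number entropy and $\kappa_\alpha$
converge, while the phase entropy is upper semicontinuous.

Finally, smallness of $\kappa$ cannot be replaced by a large Shannon
entropy of energy. Mix a stationary state with a very broad Gaussian
state taken with weight $\epsilon$. The energy entropy can be
arbitrarily large, whereas $\Delta(\bro)$ is at most $\epsilon B$ plus
twice the binary entropy of $\epsilon$.

\section{Conclusions}\label{sec4}

We have found the optimal entropic bound for energy and its complement
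in states with small largest population. It exceeds $\ln T_c$ by
Beckner's entropic constant, less a correction of order
$e^{-\pi/\kappa^2}$ for $\alpha\neq1$ and of order
$\kappa^{-1}e^{-\pi/\kappa^2}$ for $\alpha=1$. No arrangement of levels
does asymptotically better than an equidistant ladder with a Gaussian
wave packet centred on a level. In terms of the Hausdorff--Young
inequality on $\zz$, the result identifies the best factor in the
refinement of \cite{cc} for small $\kappa=\|c\|_\infty^a/\|c\|_a^a$. For
$1<a<2$, this factor is $A\,[1+(2/b+o(1))\,e^{-\pi/\kappa^2}]$.

The result has limitations. Step 2 uses compactness, so we have no
explicit estimate of the term $o(1)$ in (\ref{main}). That term is not
uniform as $\alpha\to1$. The exact value of $\Delta_{\min}(\kappa)$ at
moderate $\kappa$ remains open. Our bound does not use the mixedness of
the state, and for strongly mixed states the relations of \cite{hall22}
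are stronger.

\begin{thebibliography}{99}
\bibitem{cbtw} P. J. Coles, M. Berta, M. Tomamichel, and S. Wehner, Rev. Mod. Phys. \textbf{89}, 015002 (2017).
\bibitem{mu} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. \textbf{60}, 1103 (1988).
\bibitem{beck} W. Beckner, Ann. Math. \textbf{102}, 159 (1975).
\bibitem{bbm} I. Bia{\l}ynicki-Birula and J. Mycielski, Commun. Math. Phys. \textbf{44}, 129 (1975).
\bibitem{bb} I. Bia{\l}ynicki-Birula, Phys. Rev. A \textbf{74}, 052101 (2006).
\bibitem{pegg} D. T. Pegg, Phys. Rev. A \textbf{58}, 4307 (1998).
\bibitem{rast} A. E. Rastegin, On entropic uncertainty relations for measurements of energy and its ``complement'', arXiv:1807.11413.
\bibitem{coles} P. J. Coles, V. Katariya, S. Lloyd, I. Marvian, and M. M. Wilde, Phys. Rev. Lett. \textbf{122}, 100401 (2019).
\bibitem{hall08} M. J. W. Hall, J. Phys. A \textbf{41}, 255301 (2008).
\bibitem{hall22} M. J. W. Hall, Entropy \textbf{24}, 1679 (2022); arXiv:2210.14613.
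\bibitem{cc} M. Charalambides and M. Christ, Near-extremizers of Young's inequality for discrete groups, arXiv:1112.3716.
\bibitem{cmmp} M. G. Cowling, A. Martini, D. M\"{u}ller, and J. Parcet, The Hausdorff--Young inequality on Lie groups, arXiv:1807.04670, Theorem 1.2.
\bibitem{christ} M. Christ, A sharpened Hausdorff--Young inequality, arXiv:1406.1210.
\bibitem{tao} T. Tao, Combin. Probab. Comput. \textbf{19}, 603 (2010).
\bibitem{wang} H. Wang, Sharp high-entropy bounds for sums of independent discrete random variables, arXiv:2609.21459.
\bibitem{hirs} I. I. Hirschman, J. Anal. Math. \textbf{2}, 209 (1952).
\bibitem{ekel} I. Ekeland, J. Math. Anal. Appl. \textbf{47}, 324 (1974).
\bibitem{four} J. J. F. Fournier, Pacific J. Math. \textbf{72}, 383 (1977).
\bibitem{et} T. Eisner and T. Tao, J. Anal. Math. \textbf{117}, 133 (2012).
\bibitem{be} G. Bianchi and H. Egnell, J. Funct. Anal. \textbf{100}, 18 (1991).
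\bibitem{deffl} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, and M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, Camb. J. Math. \textbf{13} (2025).
\bibitem{eldan} R. Eldan, Geom. Funct. Anal. \textbf{23}, 532 (2013).
\bibitem{lieb} E. H. Lieb, Invent. Math. \textbf{102}, 179 (1990).
\end{thebibliography}

\end{document}
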